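# An elementary proof that flat arrangement polynomials are trapezoidal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Yuan proved that the polynomial of every flat vector arrangement has trapezoidal coefficients. The known proofs rely on the $g$-theorem, the Alexandrov–Fenchel inequality, or the log-concavity of multidegrees of irreducible varieties. We give a short, self-contained proof using linear algebra and the Cauchy–Schwarz inequality. We send a unit current across three consecutive levels of a hyperplane arrangement and deduce that the reciprocals of the coefficients form a convex sequence.

## 1. Introduction

Let $A=(a_1,\dots,a_N)$ be vectors spanning $\mathbb R^d$, and put $r=N-d$. Assume that $A$ is *flat*: some $\varphi\in\mathbb R^d$ satisfies $\langle a_i,\varphi\rangle=1$ for all $i$. A *basis* is a $d$-subset $B\subseteq\{1,\dots,N\}$ with $\det A_B\ne0$.

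Fix $\rho\in\mathbb R^N$. For a basis $B$ and $j\notin B$, write $a_j=\sum_{i\in B}c_ia_i$ and consider the number
$$\rho_j-\sum_{i\in B}c_i\rho_i. \tag{1}$$
We assume that $\rho$ is *generic*, meaning that all these numbers are nonzero. The *external semi-activity* $\operatorname{ext}_\rho(B)$ is the number of $j\notin B$ for which (1) is positive. The flat arrangement polynomial is
$$f_A(t)=\sum_B|\det A_B|\,t^{\operatorname{ext}_\rho(B)}=\sum_{k=0}^r\alpha_kt^k .$$
It was introduced by Li and Postnikov, who showed that it does not depend on $\rho$ (see [KMP, Section 3]). We will not need that fact.

**Theorem.** *For every flat arrangement, the coefficients $\alpha_0,\dots,\alpha_r$ are positive, satisfy $\alpha_k=\alpha_{r-k}$, and satisfy*
$$\frac1{\alpha_{k-1}}+\frac1{\alpha_{k+1}}\ \ge\ \frac2{\alpha_k}\qquad(0<k<r). \tag{2}$$
*Consequently they are trapezoidal: for some $m\le r/2$,*
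$$\alpha_0<\dots<\alpha_m=\dots=\alpha_{r-m}>\dots>\alpha_r .$$

The last assertion follows at once from the others. By (2), the differences $1/\alpha_k-1/\alpha_{k-1}$ are nondecreasing, so the negative ones come first, then the zero ones, then the positive ones. Symmetry centers the plateau.

### Previous work

The question comes from Fox's conjecture on Alexander polynomials of alternating links. Hafner, Mészáros and Vidinas [HMV] proved log-concavity for special alternating links. Kálmán, Mészáros and Postnikov [KMP] showed that those Alexander polynomials, and the Murasugi–Stoimenow polynomials of all Eulerian digraphs, have the form $f_A$. They asked whether $f_A$ is always trapezoidal. I know of three proofs that it is.

* Gao and Yuan [GY1] gave the first. They write $f_A$ as an integral of $h$-polynomials of simple polytopes and apply Stanley's half of the $g$-theorem [St].
* Gao and Yuan [GY2] then proved log-concavity and a sharper quadratic inequality. They identify $\alpha_k$ with a mixed volume of projected hypersimplices and apply the Alexandrov–Fenchel inequality.
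* Setiabrata [Se] proved log-concavity independently. For rational $A$ he uses a Gröbner degeneration to identify $f_A$, up to scale, with the multidegree of a toric variety. He then applies a theorem of Huh [H, Theorem 21].

### What is new

The contribution here is the proof; inequality (2) itself follows from the known log-concavity. Each proof above translates $f_A$ into another theory and then invokes a deep theorem of that theory. We need neither step. We work directly with the sum defining $f_A$, solve one linear system on a connected graph, and apply Cauchy–Schwarz. No result from the papers cited is used.

The proof occupies Sections 2–5. Section 6 shows that a few more lines recover log-concavity and the quadratic inequality of [GY2].

Some of the ideas have classical sources. The hyperplane arrangement below is dual to the zonotopal tiling of Li and Postnikov. Solving a Laplace equation and then using local inequalities is the pattern of the analytic proof of the Hodge index theorem; see [C] and [SvH] for related local-to-global arguments. Lemma 3 is a form of the discrete Wirtinger inequality, that is, of Minkowski's inequality for mixed areas of polygons. We prove it directly.

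## 2. Levels and currents

Put $\ell_i(z)=\langle a_i,z\rangle+\rho_i$ and consider the hyperplanes $H_i=\{\ell_i=0\}$ in $\mathbb R^d$. They cut $\mathbb R^d$ into convex polyhedral faces. Since the $a_i$ span, no face contains a line, so every face has a vertex. In particular, each edge is a segment or a ray. The *level* of a face is the number of $\ell_i$ that are positive on its relative interior.

The vertices are the points $v_B=\bigcap_{i\in B}H_i$, where $B$ is a basis. For $j\notin B$, the value $\ell_j(v_B)$ is exactly (1). So $v_B$ lies on exactly $d$ hyperplanes and has level $\operatorname{ext}_\rho(B)$. Give $v_B$ the weight $w(v_B)=|\det A_B|$, and let $V_k$ be the set of vertices of level $k$. Then
$$\alpha_k=\sum_{v\in V_k}w(v),$$
where we set $\alpha_k=0$ for $k<0$ and $k>r$.

If $d=1$, all the $a_i$ are equal and there is one vertex of each level $0,\dots,r$. All the $\alpha_k$ are then equal, and the theorem holds. **Until the last step of Section 5, assume that $d\ge2$ and that $A$ is in general position**, meaning that every $d$-subset is a basis.

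At a vertex $v=v_B$, let $(e_i)_{i\in B}$ be the basis dual to $(a_i)_{i\in B}$. Flatness says that
$$\sum_{i\in B}e_i=\varphi. \tag{3}$$
There are $2d$ edges at $v$. The $d$ edges leaving in the directions $e_i$ are *positive at $v$*, and the $d$ leaving in the directions $-e_i$ are *negative at $v$*. If $v$ has level $k$, its positive edges have level $k+1$ and its negative edges have level $k$.

A *potential* is a real function $u$ on the union of the edges that is affine on each edge. A bounded potential is constant on each ray, and its values at the vertices can be chosen freely. Write $\partial_\xi u$ for the one-sided derivative at $v$ along $\xi=\pm e_i$. We call $w(v)\,\partial_\xi u$ the *current* from $v$ along that edge. The total currents along the positive and negative edges are
$$J^+(v)=w(v)\sum_{i\in B}\partial_{e_i}u,\qquad J^-(v)=w(v)\sum_{i\in B}\partial_{-e_i}u .$$

For a $(d-1)$-subset $F$, define the vector $n_F$ by $\langle n_F,z\rangle=\det(A_F,z)$. If $B=F\cup\{i\}$, then $w(v)e_i=\pm n_F$, as one sees by pairing with the vectors of $A_B$. Hence the current from $v$ along a bounded edge $vv'$ on the line $\bigcap_{j\in F}H_j$ is
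$$\kappa_{vv'}\,\bigl(u(v')-u(v)\bigr),\qquad\text{where }\ \kappa_{vv'}=\kappa_{v'v}=\frac{|n_F|}{|v-v'|}>0 . \tag{4}$$
The currents from the two ends of a bounded edge therefore cancel. Summing over all edges of level $k$ gives the conservation law
$$\sum_{V_{k-1}}J^++\sum_{V_k}J^-=\text{total current along the rays of level }k. \tag{5}$$
The right side is zero when $u$ is bounded.

**Lemma 1.** *We have $\alpha_k=\alpha_{r-k}$ for all $k$.*

*Proof.* Let $u$ be a linear function on $\mathbb R^d$ with $u(\varphi)=1$. By (3), $J^\pm=\pm w$, so the left side of (5) is $\alpha_{k-1}-\alpha_k$.

Each line $\bigcap_{j\in F}H_j$ crosses all of the other $r+1$ hyperplanes. So its two rays have levels adding up to $r+1$, and they carry opposite currents $\pm u(n_F)$. Comparing (5) at $k$ and at $r+1-k$ gives
$$\alpha_{k-1}-\alpha_k=\alpha_{r+1-k}-\alpha_{r-k}.$$
Thus $\alpha_k-\alpha_{r-k}$ is independent of $k$, and it vanishes at $k=-1$. ∎

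## 3. Three consecutive levels are connected

For $0<k<r$, let $G_k$ be the graph on $V_{k-1}\cup V_k\cup V_{k+1}$ formed by the bounded edges of levels $k$ and $k+1$. Among the bounded edges at a vertex $v$, it contains the positive ones if $v\in V_{k-1}$, all of them if $v\in V_k$, and the negative ones if $v\in V_{k+1}$.

**Lemma 2.** *The sets $V_0,\dots,V_r$ are nonempty, and each $G_k$ is connected.*

*Proof.* We use induction on $d\ge1$. For the induction we keep general position and genericity, but weaken flatness to the condition that some $\varphi$ has $\langle a_i,\varphi\rangle>0$ for all $i$. For $d=1$, the vertices lie along a line in the order of their levels $0,\dots,r$, and the claim is clear.

Let $d\ge2$. The $a_i$ span a pointed cone, and no two are parallel. Renumber so that $a_N$ spans an extreme ray. Then there is a vector $\psi$ with
$$\langle a_N,\psi\rangle=0,\qquad \langle a_i,\psi\rangle>0\quad(i<N).$$
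The restrictions of $\ell_1,\dots,\ell_{N-1}$ to $H_N$ satisfy the hypotheses in dimension $d-1$, with $\psi$ in place of $\varphi$. The number $r$ and all levels are unchanged. By induction, $H_N$ contains vertices of every level $0,\dots,r$, and the vertices of $G_k$ on $H_N$ lie in one component.

Now let $v_B$ be a vertex of $G_k$ off $H_N$. Write $a_N=\sum_{i\in B}c_ia_i$, so that $c_i$ is the derivative of $\ell_N$ along $e_i$. Pairing with $\psi$ shows that the $c_i$ take both signs. Hence $|\ell_N|$ decreases along some positive edge at $v_B$, and also along some negative edge. These two edges are bounded, since an edge cannot cross $H_N$. So at least one of them belongs to $G_k$, and it leads to a vertex with smaller $|\ell_N|$. Repeating this step, we reach $H_N$. ∎

## 4. An inequality from polygons

Let $x$ be a linear function. If $u$ has one-sided derivatives at a point $v$ along vectors $\xi,\zeta$ with $x(\xi),x(\zeta)\ne0$, put
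$$
\begin{aligned}
T_v(\xi,\zeta)&=-x(\xi)\,x(\zeta)\left(\frac{\partial_\xi u}{x(\xi)}-\frac{\partial_\zeta u}{x(\zeta)}\right)^2\\
&=2\,\partial_\xi u\,\partial_\zeta u-\frac{x(\zeta)}{x(\xi)}(\partial_\xi u)^2-\frac{x(\xi)}{x(\zeta)}(\partial_\zeta u)^2 .
\end{aligned}\tag{6}
$$
This expression is unchanged when $x$ is rescaled.

**Lemma 3.** *Let $P$ be a convex polygon in the $(x,y)$-plane, possibly unbounded, with at least one corner and no vertical side. Let $u:\partial P\to\mathbb R$ be affine on each side and constant on each unbounded side. At each corner $v$, let $\xi_v,\zeta_v$ be vectors pointing from $v$ along the two sides. Then*
$$\sum_v\frac{T_v(\xi_v,\zeta_v)}{|\det(\xi_v,\zeta_v)|}\ \ge\ 0 .$$

*Proof.* Traverse $\partial P$ counterclockwise. Let $p_v$ and $q_v$ be the jumps at $v$ of the slopes $du/dx$ and $dy/dx$. Call $v$ a *tip* if it is the leftmost or rightmost point of $P$, or equivalently if $x(\xi_v)x(\zeta_v)>0$. By convexity, $q_v<0$ at tips and $q_v>0$ at the other corners. Also
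$$|q_v|=\frac{|\det(\xi_v,\zeta_v)|}{|x(\xi_v)x(\zeta_v)|}.$$
So the sum in the lemma is $\sum_vp_v^2/q_v$. Write $\sum'$ for a sum over the corners that are not tips.

Suppose $P$ is bounded, with tips $a$ and $b$. Let $\theta$ be the affine function of $x$ with $\theta(a)=1$ and $\theta(b)=0$, so that $0\le\theta\le1$ on $P$. Summation by parts gives
$$\sum_v\theta(v)p_v=-\frac{d\theta}{dx}\oint du=0,\qquad \sum_v\theta(v)q_v=-\frac{d\theta}{dx}\oint dy=0 .$$
Thus $-p_a=\sum'\theta(v)p_v$ and $|q_a|=\sum'\theta(v)q_v$. By Cauchy–Schwarz,
$$\frac{p_a^2}{|q_a|}\le{\sum}'\,\theta(v)\,\frac{p_v^2}{q_v}. \tag{7}$$
The same holds for $b$ with $1-\theta$ in place of $\theta$. Adding the two inequalities proves the claim.

Suppose $P$ is unbounded. Then it has at most one tip, and if it has none, every term is nonnegative. So let $a$ be its tip. After a half-turn of the plane we may assume that $a$ is leftmost. The boundary arrives along an upper ray and leaves along a lower ray, both extending to the right. Since $u$ is constant on both rays, $\sum_vp_v=0$. Since the slope of the lower ray is at most that of the upper ray, $\sum_vq_v\le0$. Thus $-p_a=\sum'p_v$ and $|q_a|\ge\sum'q_v$. Cauchy–Schwarz gives (7) with $\theta\equiv1$, which is the claim. ∎

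We now add up Lemma 3 over the two-dimensional faces of one level.

**Lemma 4.** *For every bounded potential $u$ and $0<k<r$,*
$$\sum_{V_{k-1}}\frac{(J^+)^2}{w}+2\sum_{V_k}\frac{J^+J^-}{w}+\sum_{V_{k+1}}\frac{(J^-)^2}{w}\ \ge\ \sum_{v_B\in V_k}w(v_B)\sum_{i\in B}(\partial_{e_i}u+\partial_{-e_i}u)^2\ \ge\ 0 .$$

*Proof.* Every edge lies in some $H_i$, because $d\geq2$. So no edge is parallel to $\varphi$, and we can choose a linear function $x$ on $\mathbb R^d$ that is nonconstant on every edge and has $x(\varphi)=0$. By (3), at every vertex,
$$\sum_{i\in B}x(e_i)=0. \tag{8}$$

A two-dimensional face $P$ spans a plane $\bigcap_{h\in Z}H_h$ with $|Z|=d-2$. At a corner $v=v_{Z\cup\{i,j\}}$, its sides have directions $\xi_v=\pm e_i$ and $\zeta_v=\pm e_j$. Within this plane, $e_i,e_j$ are dual to the orthogonal projections $\bar a_i,\bar a_j$ of $a_i,a_j$. Hence
$$|\det(\xi_v,\zeta_v)|=\frac1{|\det(\bar a_i,\bar a_j)|}=\frac{\operatorname{vol}(A_Z)}{w(v)}.$$
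Here $\operatorname{vol}(A_Z)$ is the $(d-2)$-volume of the parallelepiped spanned by $A_Z$, equal to $1$ if $Z$ is empty. It is the same at all corners of $P$, so Lemma 3 gives
$$\sum_{v\text{ a corner of }P}w(v)\,T_v(\xi_v,\zeta_v)\ge0 . \tag{9}$$

Sum (9) over all two-dimensional faces of level $k+1$. Their corners are exactly the following:

* the pairs $(e_i,e_j)$ with $i<j$, at each vertex of $V_{k-1}$;
* the pairs $(e_i,-e_j)$ with $i\ne j$, at each vertex of $V_k$;
* the pairs $(-e_i,-e_j)$ with $i<j$, at each vertex of $V_{k+1}$.

Fix a vertex $v=v_B$ and signs $\sigma,\tau$. Sum (6) with $\xi=\sigma e_i$ and $\zeta=\tau e_j$ over *all* ordered pairs $(i,j)$. The last two terms of (6) sum to zero by (8), leaving
$$\sum_{i,j\in B}T_v(\sigma e_i,\tau e_j)=\frac{2J^\sigma J^\tau}{w^2}.$$
The terms with $i=j$ vanish if $\sigma=\tau$, and equal $(\partial_{e_i}u+\partial_{-e_i}u)^2$ otherwise. Since $T_v$ is symmetric, the three kinds of vertex contribute, respectively,
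$$\frac{(J^+)^2}{w},\qquad \frac{2J^+J^-}{w}-w\sum_{i\in B}(\partial_{e_i}u+\partial_{-e_i}u)^2,\qquad \frac{(J^-)^2}{w}.$$
The total of these contributions is nonnegative, which is the lemma. ∎

## 5. Proof of the theorem

**General position.** Lemmas 1 and 2 give symmetry and positivity. Fix $0<k<r$. For a bounded potential $u$, define
$$Lu=\begin{cases}J^+&\text{on }V_{k-1},\\ J^++J^-&\text{on }V_k,\\ J^-&\text{on }V_{k+1}.\end{cases}$$
By (4), $Lu(v)=\sum_{v'}\kappa_{vv'}(u(v')-u(v))$, summed over the neighbors of $v$ in $G_k$. So $L$ is a weighted Laplacian, acting on functions on the vertices of $G_k$. It is symmetric, and its kernel consists of the constants because $G_k$ is connected. Its image therefore consists of all functions with sum zero. In particular, we can choose $u$ with
$$Lu=\frac{w}{\alpha_{k-1}}\ \text{ on }V_{k-1},\qquad Lu=0\ \text{ on }V_k,\qquad Lu=-\frac{w}{\alpha_{k+1}}\ \text{ on }V_{k+1}.$$
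Then $J^+=-J^-$ on $V_k$, and (5) gives $\sum_{V_k}J^-=-1$. Lemma 4 and Cauchy–Schwarz yield
$$\frac1{\alpha_{k-1}}+\frac1{\alpha_{k+1}}\ \ge\ 2\sum_{V_k}\frac{(J^-)^2}{w}\ \ge\ \frac{2\left(\sum_{V_k}J^-\right)^2}{\sum_{V_k}w}=\frac2{\alpha_k}.$$
This proves the theorem in general position. In particular, $\alpha_k\ge\alpha_0$ for $0\le k\le r$ in that case.

**Arbitrary flat arrangements.** Let $d\ge2$, let $A$ be any flat arrangement, and let $\rho$ be generic for $A$. The hyperplane $\langle\,\cdot\,,\varphi\rangle=1$ spans $\mathbb R^d$, so we can choose arrangements $A^{(n)}\to A$ in it that are in general position. Choose $\rho^{(n)}\to\rho$ with $\rho^{(n)}$ generic for $A^{(n)}$.

For a basis $B$ of $A$, the numbers (1) are nonzero and vary continuously, so the semi-activity of $B$ is unchanged for large $n$. For every other $d$-subset, the determinant tends to $0$. Hence $\alpha_k^{(n)}\to\alpha_k$, and so $\alpha_k=\alpha_{r-k}\ge\alpha_0$ for $0\le k\le r$.

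The polyhedron $\{z:\ell_i(z)\le0\text{ for all }i\}$ contains $-M\varphi$ for large $M$, and it contains no line. It therefore has a vertex, which has level $0$. Thus $\alpha_0>0$. All the $\alpha_k$ are then positive, and (2) passes to the limit. ∎

## 6. Log-concavity from the same argument

This section is not needed for trapezoidality. Changing the prescribed currents recovers the inequalities of [GY2, Theorem 1.1] at interior indices.

**Proposition.** *For every flat arrangement and $0<k<r$,*
$$\alpha_k^2\ge\alpha_{k-1}\alpha_{k+1}\qquad\text{and}\qquad d\,\alpha_k^2\ge\alpha_k(\alpha_{k-1}+\alpha_{k+1})+(d-2)\,\alpha_{k-1}\alpha_{k+1}.$$

*Proof.* As above, we may assume that $d\ge2$ and that $A$ is in general position. Given $\lambda,\mu\in\mathbb R$, choose a bounded potential $u$ with
$$Lu=\frac{\lambda w}{\alpha_{k-1}}\ \text{ on }V_{k-1},\qquad Lu=-\frac{(\lambda+\mu)w}{\alpha_k}\ \text{ on }V_k,\qquad Lu=\frac{\mu w}{\alpha_{k+1}}\ \text{ on }V_{k+1}.$$
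By (5) at $k$ and $k+1$, we have $\sum_{V_k}J^-=-\lambda$ and $\sum_{V_k}J^+=-\mu$. Cauchy–Schwarz gives
$$4\sum_{V_k}\frac{J^+J^-}{w}=\frac{(\lambda+\mu)^2}{\alpha_k}-\sum_{V_k}\frac{(J^+-J^-)^2}{w}\le\frac{(\lambda+\mu)^2-(\lambda-\mu)^2}{\alpha_k}=\frac{4\lambda\mu}{\alpha_k}.$$
It also shows that the middle expression in Lemma 4 is at least
$$\sum_{V_k}\frac{(J^++J^-)^2}{d\,w}=\frac{(\lambda+\mu)^2}{d\,\alpha_k}.$$
Hence, for all $\lambda,\mu$,
$$\frac{\lambda^2}{\alpha_{k-1}}+\frac{2\lambda\mu}{\alpha_k}+\frac{\mu^2}{\alpha_{k+1}}\ \ge\ \frac{(\lambda+\mu)^2}{d\,\alpha_k}.$$
The left side is thus a positive semidefinite form, and its determinant gives the first inequality. The difference of the two sides is also positive semidefinite, so
$$(d\alpha_k-\alpha_{k-1})(d\alpha_k-\alpha_{k+1})\ge(d-1)^2\alpha_{k-1}\alpha_{k+1}.$$
Expanding and dividing by $d$ gives the second inequality. ∎

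## References

[C] D. Cartwright, *Combinatorial tropical surfaces*, arXiv:1506.02023.

[GY1] Y. Gao and T. Yuan, *Trapezoidality of flat arrangement polynomials*, arXiv:2608.21855.

[GY2] Y. Gao and T. Yuan, *Log-concavity of flat arrangement polynomials*, arXiv:2609.33651.

[H] J. Huh, *Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs*, J. Amer. Math. Soc. **25** (2012), 907–927.

[HMV] E. S. Hafner, K. Mészáros and A. Vidinas, *Log-concavity of the Alexander polynomial*, Int. Math. Res. Not. (2024).

[KMP] T. Kálmán, K. Mészáros and A. Postnikov, *Trapezoidal property of the generalized Alexander polynomial*, arXiv:2504.20967.

[Se] L. Setiabrata, *Generalized Alexander polynomials via Gröbner geometry*, arXiv:2611.39055.

[St] R. P. Stanley, *The number of faces of a simplicial convex polytope*, Adv. Math. **35** (1980), 236–238.

[SvH] Y. Shenfeld and R. van Handel, *Mixed volumes and the Bochner method*, Proc. Amer. Math. Soc. **147** (2019), 5385–5402.
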